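\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\bar\lambda}
\DeclareMathOperator{\dv}{div}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Strict monotonicity without a priori bounds]{Strict monotonicity for changing-sign $p$-Laplace equations in half-spaces without a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that positive solutions of $-\Delta_pu=f(u)$ in a half-space, vanishing on the boundary, satisfy $\partial u/\partial x_N>0$ at every point. The result holds for all $p>1$, in all dimensions, and with no bound on $u$ or $\nabla u$. The nonlinearity may change sign. It satisfies $f(0)\ge0$ and a Lipschitz condition adapted to the homogeneity of the operator, which is needed only locally if $u$ is bounded on strips.
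\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

We consider weak solutions $u\in C^1_{loc}(\overline{\R^N_+})$ of
\begin{equation}\label{P}
\begin{cases}
-\Delta_pu=f(u)&\text{in }\R^N_+,\\
u>0&\text{in }\R^N_+,\\
u=0&\text{on }\partial\R^N_+,
\end{cases}
\end{equation}
where $p>1$, $N\ge2$, $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$ and $\R^N_+=\{x=(x',y):x'\in\R^{N-1},\ y>0\}$. A \emph{strip} is a set $\Sigma_\lambda=\R^{N-1}\times(0,\lambda)$. The question is whether $u$ must increase with $y$.

For $p=2$, Berestycki, Caffarelli and Nirenberg \cite{BCN} proved that it does if $f$ is globally Lipschitz and $f(0)\ge0$. They assume nothing on the size of $u$. A locally Lipschitz $f$ is allowed when $u$ is bounded on strips \cite{Fa}, and the case $f(0)<0$ was recently settled by Qian, Wang and Wei \cite{QWW}.

For $p\neq2$, positive nonlinearities were treated in \cite{FMS1,FMSR} when $p<2$ and in \cite{FMS2,FMS3} when $p>2$. Esposito, Farina, Montoro and Sciunzi \cite{EFMS} allowed $f$ to change sign. For $(2N+2)/(N+2)<p<2$ and $f\in C^1$ with $f(0)\ge0$ and a discrete set of zeros, they proved that $\partial_yu\ge0$, with strict inequality where $f(u)\neq0$. Le \cite{Le} extended this to $3/2<p<2$. All these results require $\nabla u$ to be bounded on strips. In the plane this can be avoided for positive $f$ and $p>3/2$ \cite{DS2}. The requirement is a real restriction: already $\Delta_pu=u^{p-1}$ has positive solutions of the form $e^{kx_1}w(y)$ with $w(0)=0$, such as $ye^{x_1}$ when $p=2$.

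Here we extend the theorem of \cite{BCN}, with no bound on the solution, to every $p>1$. To state the assumptions, set
\[
f^\sharp(s):=\begin{cases}
f\big(s^{1/(p-1)}\big)&\text{if }1<p\le2,\\
|f(s)|^{1/(p-1)}\operatorname{sign}f(s)&\text{if }p\ge2,
\end{cases}
\]
so that $f^\sharp=f$ when $p=2$. We consider the conditions
\begin{itemize}
\item[$(h_f)$] $f(0)\ge0$ and $f^\sharp$ is locally Lipschitz on $[0,+\infty)$;
\item[$(h_\infty)$] $f^\sharp(s)=\ell(s)+o(s)$ as $s\to+\infty$, for some globally Lipschitz function $\ell$.
\end{itemize}

\begin{thm}\label{main}
Let $N\ge2$ and $1<p<\infty$, let $f$ satisfy $(h_f)$, and let $u\in C^1_{loc}(\overline{\R^N_+})$ be a weak solution of \eqref{P}. Assume either that $f$ satisfies $(h_\infty)$ or that $u$ is bounded on every strip. Then
\[
\frac{\partial u}{\partial y}>0\qquad\text{in }\overline{\R^N_+}.
\]
Moreover, for every $\lambda>0$ there is $C_\lambda$ such that $u+|\nabla u|\le C_\lambda\,\partial_yu$ in $\Sigma_\lambda$.
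\end{thm}

For $p\le2$, every locally Lipschitz $f$ with $f(0)\ge0$ satisfies $(h_f)$. So Theorem \ref{main} contains the monotonicity theorems of \cite{EFMS,Le}. It needs no assumption on the zeros of $f$, and it gives the strict inequality also where $f(u)=0$. Condition $(h_\infty)$ holds, for instance, if $f(t)/t^{p-1}$ has a finite limit, or if $p\le2$ and $f'(t)=O(t^{p-2})$.

For $p>2$ the theorem covers all solutions of $-\Delta_pu=|\phi(u)|^{p-2}\phi(u)$ with $\phi$ Lipschitz and $\phi(0)\ge0$. In this range the assumptions of \cite{EFMS} on $f$ would not be enough, because of plateaus. Indeed, let $u=1-(1-y)^k$ for $y\le1$ and $u=1+(1-|y-2|^{p/(p-1)})_+^k$ for $y\ge1$. For large $k$, this bounded non-monotone function solves \eqref{P} with an $f\in C^1$ that has $f(0)>0$ and two zeros. We do not treat the case $f(0)<0$, nor solutions unbounded on strips when $(h_\infty)$ fails.

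The proof uses moving planes on a compact family of translated and normalized solutions, an idea that goes back to \cite{Da,BCN}. No strong comparison principle at critical points is used. Instead, Proposition \ref{nocrit} shows that a solution which is monotone in a strip has no critical point there. This is a slope estimate for the level sets, in the spirit of Korevaar \cite{Ko} and De Silva--Jerison \cite{DJ}. For $p\le2$ we then conclude by applying the narrow strip technique of \cite{FMS1,FMSR} to $\log u$. For $p>2$ two more arguments are needed to exclude a critical point on the limiting plane. Where $f(u)\ne0$ we tilt the plane, using estimates of the type introduced by Damascelli and Sciunzi \cite{DS1}. Where $f(u)=0$ we use a one-sided, infinitesimal form of Brock's continuous Steiner symmetrization \cite{Br}. We compute its effect on a nonlocal approximation of $\Delta_p$ (see \cite{dTL}), interval by interval as in \cite{CHVY}.

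\section{Preliminary results and proof of Theorem \ref{main}}

We write $A(\xi)=|\xi|^{p-2}\xi$, $T_\lambda=\{y=\lambda\}$ and $v_\lambda(x',y)=v(x',2\lambda-y)$. Balls of $\R^{N-1}$ are denoted by $B'$. The letters $c,C$ denote positive constants, and $\theta:=(p-2)^+/(p-1)\in[0,1)$.

\begin{defn}
A function $v\in C^1(\Omega)$ is a \emph{weak solution} of $-\Delta_pv=g(v)$ if $\int A(\nabla v)\cdot\nabla\varphi=\int g(v)\varphi$ for all $\varphi\in C_c^\infty(\Omega)$. Differential inequalities are understood in the corresponding weak sense.
\end{defn}

We shall use the following known facts.

\begin{thm}\label{known}\
\begin{itemize}
\item[(a)] \cite{Tr} Let $w\ge0$. If $|\Delta_pw|\le C_0(w+k)^{p-1}$ in $B_{2r}$, with $r\le1$ and $k\ge0$, then $\sup_{B_r}w\le C(\inf_{B_r}w+k)$. If $-\Delta_pw\le C_0(w+1)^{p-1}$ in $B_2$, then $\sup_{B_1}w\le C_s(\|w\|_{L^s(B_2)}+1)$ for every $s>0$.
\item[(b)] \cite{DB,T,Li} Bounds on $w$ and $\Delta_pw$ give local $C^{1,\beta}$ bounds for some $\beta\in(0,1)$, also up to a flat boundary on which $w=0$.
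\item[(c)] \cite{Va} If $0\le w\not\equiv0$ is $C^1$ in $\overline{\R^N_+}$, vanishes on $T_0$, and locally satisfies $\Delta_pw\le Cw^{p-1}$, then $w>0$ in $\R^N_+$ and $\partial_yw>0$ on $T_0$.
\item[(d)] \cite{CM} If $\Delta_pw\in L^2_{loc}$, then $A(\nabla w)\in W^{1,2}_{loc}$.
\item[(e)] \cite[Section 3]{KSZ} A positive $p$-harmonic function in $\R^N_+$ that vanishes continuously on $T_0$ is a multiple of $y$.
\end{itemize}
\end{thm}

For linear equations we refer to \cite{GT}. Let $v$ be a solution, with $g$ locally Lipschitz on its range. Where $q:=|\nabla v|>0$, we have $v\in W^{3,r}_{loc}$ for all $r<\infty$, and we set
\[
\nu=\frac{\nabla v}{q},\qquad a=I+(p-2)\nu\otimes\nu,\qquad \Lo\psi=q^{2-p}\dv(q^{p-2}a\nabla\psi),\qquad b=q^{2-p}g'(v).
\]
Differentiating the equation gives
\begin{equation}\label{boch}
\Lo(\partial_iv)=-b\,\partial_iv,\qquad
\Lo q=-bq+q\sum_{j,k}a_{jk}\,\partial_j\nu\cdot\partial_k\nu\ \ge\ -bq+cq|\nabla\nu|^2 .
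\end{equation}

\subsection{Normalized translates}
From now on $u$ and $f$ are as in Theorem \ref{main}. Put $g_M(t)=M^{1-p}g(Mt)$. Given a solution $v$ of \eqref{P} with nonlinearity $g$, and $\xi\in\R^{N-1}$, we obtain another solution by setting
\[
\tau_\xi(v,g):=\big(M^{-1}v(x'+\xi,y),\ g_M\big),\qquad M=v(\xi,1).
\]
Let $\K$ be the closure of $\{\tau_\xi(u,f):\xi\in\R^{N-1}\}$ in $C^1_{loc}(\overline{\R^N_+})\times C_{loc}([0,\infty))$.

\begin{lem}\label{compact}
The set $\K$ is compact and invariant under the maps $\tau_\xi$. Each $(v,g)\in\K$ solves \eqref{P}, and $g$ satisfies $(h_f)$. There are $\delta_0>0$ and, for each $\Lambda$, a constant $C$ such that, for all $(v,g)\in\K$,
\begin{equation}\label{bounds}
\frac yC\le\frac{v}{v(x',1)}\le Cy\quad\text{and}\quad\frac{|\nabla v|}{v(x',1)}\le C\quad\text{in }\Sigma_\Lambda,
\qquad \frac{\partial_yv}{v(x',1)}\ge\frac1C\quad\text{in }\overline{\Sigma_{\delta_0}}.
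\end{equation}
\end{lem}

\begin{proof}
If $f(0)>0$, choose $t_0$ with $f\ge f(0)/2$ on $[0,t_0]$. For small $\eps\le t_0$, the function $\psi=\eps(1-|x-(\xi,1)|^{p/(p-1)})$ has $-\Delta_p\psi\le f(0)/2$. Comparison on $\{u<\psi\}$ gives $u(\xi,1)\ge\eps$. So in all cases $f_M(0)$ stays bounded as $M$ runs through the values $u(\xi,1)$.

We have $(f_M)^\sharp(s)=f^\sharp(\tilde Ms)/\tilde M$, where $\tilde M=M^{\min\{1,p-1\}}$. For bounded $M$, these functions are locally equi-Lipschitz. The values $M$ can be unbounded only under $(h_\infty)$. In that case $(f_M)^\sharp(s)-\ell(\tilde Ms)/\tilde M\to0$ locally uniformly as $M\to\infty$, so limit points exist and are globally Lipschitz. Hence the nonlinearities form a precompact family, and their limits satisfy $(h_f)$.

On each strip, $|f(u)|\le C(f(0)+u^{p-1})$. Thus the normalized translates satisfy $|\Delta_pv|\le C(1+v)^{p-1}$ there, and $v(0,1)=1$. A Harnack chain gives $v\le Cy^{-k}$ on bounded sets, for some $k$. The extension of $v$ by zero is a subsolution, so Theorem \ref{known}(a) with $s<1/k$ bounds $v$ locally up to $T_0$. Compactness follows from (b), and invariance follows by continuity.

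Since $g(t)\ge-Ct^{p-1}$ for bounded $t$, (c) shows that every $v$ is positive and that $\partial_yv>0$ on $T_0$. Compactness now gives \eqref{bounds} for $x'=0$, and invariance gives it for all $x'$.
\end{proof}

Until the final proof we assume in addition the following property.
\begin{itemize}
\item[(L)] For all $\Lambda,T>0$ there is $L$ such that $g^\sharp$ is $L$-Lipschitz on $[0,T]$ whenever $(v,g)\in\K$ and $\min_{0\le y\le\Lambda}\partial_yv(0,y)\le1/L$.
\end{itemize}
For such pairs, on any fixed compact subset of $(0,\infty)$,
\begin{equation}\label{lip}
|g'|\le C|g|^\theta\qquad\text{and}\qquad\big|(|g|^{1/(p-1)})'\big|\le C\qquad\text{a.e.}
\end{equation}
Here $|g|^0=1$. By $(h_f)$, \eqref{lip} also holds for every pair in $\K$ if $C$ is allowed to depend on $g$.

\subsection{Monotone solutions have no critical points}

\begin{lem}\label{cone}
Let $(v,g)\in\K$ and $x_0\in\R^N_+$. Suppose that $\partial_yv\ge c|\nabla v|$ near $x_0$ and that $v(x_0-he_N)<v(x_0)$ for small $h>0$. Then $\partial_yv(x_0)>0$.
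\end{lem}

\begin{proof}
Let $X=A(\nabla v)\in W^{1,2}_{loc}$. The function $Y=(\partial_yv)^{p-1}=X_N^{p-1}|X|^{2-p}$ is a Lipschitz function of $X$ on the cone where $X$ takes its values. Hence $Y\in W^{1,2}$ near $x_0$. Moreover $\partial_yX=\tilde a\nabla Y$ a.e., where $\tilde a=(q/\partial_yv)^{p-2}a/(p-1)$ if $q>0$ and $\tilde a=I$ if $q=0$. So $Y\ge0$ solves the uniformly elliptic equation
\[
-\dv(\tilde a\nabla Y)=\partial_y(g(v)).
\]
Suppose that $Y(x_0)=0$, and let $S(r)=\sup_{B_r(x_0)}Y$. The divergence theorem gives $\inf_{B_r}|g(v)|\le CS(r)/r$. The oscillation of $|g(v)|^{1/(p-1)}$ in $B_r$ is at most $CrS(r)^{1/(p-1)}$. Hence
\[
\sup_{B_r}|g(v)|\le CS(r)/r .
\]
By \eqref{lip}, $|\partial_y(g(v))|\le Cr^{-\theta}S(r)$ in $B_r$; for $p\le2$ this uses $q\le Cq^{p-1}$. Harnack's inequality now gives $S(r)\le Cr^{2-\theta}S(2r)$. Therefore $S(r)=O(r^n)$ for every $n$, and in particular $g(v(x_0))=0$.

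By the hypotheses, $w=v(x_0)-v$ is positive in a truncated cone with vertex $x_0$ and axis $-e_N$. There $|\Delta_pw|\le Cw^{p-1}$. A Harnack chain gives $w(x_0-he_N)\ge ch^k$ for some $k$. This contradicts $w(x_0-he_N)\le hS(h)^{1/(p-1)}$.
\end{proof}

\begin{prop}\label{nocrit}
Let $(v,g)\in\K$, $\lambda>0$, $0\le t_1<t_2\le\infty$ and $D=\{x\in\Sigma_\lambda:t_1<v<t_2\}$. Assume that $\partial_yv\ge0$ in $D$, and that $\partial_yv\ge c_0v$ on $\Sigma_\lambda\cap\partial D$ for some $c_0>0$. Then $\partial_yv>0$ in $D$.
\end{prop}

\begin{proof}
Write $z=\partial_yv$. By \eqref{bounds} we may assume $\lambda>\delta_0$. It is enough to prove that $z\ge cq$ locally in $D$. Indeed, if $z$ vanished somewhere in $D$, its lowest zero in $D$ on that vertical line would then contradict Lemma \ref{cone}.

\emph{Step 1: the auxiliary function.} Let $\chi$ be nondecreasing and smooth on $(0,\infty)$, with $\chi(r)=r^{p-1}$ on $[0,1]$ and $\chi=2$ on $[2,\infty]$. For $\kappa\in(0,1/2)$ and $K>1$ to be chosen, set
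\begin{gather*}
B(t)=\inf_{s\ge0}\big(|g(s)|^{2/(p-1)}+(t-s)^2\big)^{1/2},\qquad r=\frac q{B(v)},\\
\Xi=q\chi(r),\qquad\Theta=q+\kappa\,\Xi,\qquad\eta(y)=\cosh(K(\lambda-y))-1,
\end{gather*}
with $\Xi=0$ where $q=0$. Then $q\le\Theta\le2q$. For $\eps\in(0,1)$ let
\[
\Gamma=\sup_{D\cap\{y>\delta_0\}}\frac{\eta\,\Theta}{z+\eps v}.
\]
This is finite by \eqref{bounds}. We shall bound $\Gamma$ independently of $\eps$, and letting $\eps\to0$ will finish the proof.

Suppose that $\Gamma$ is large. Along a maximizing sequence, $z/v+\eps\le C\eta/\Gamma$. Since $z/v$ is uniformly continuous in $\{\delta_0\le y\le\lambda\}$, the sequence stays at a positive distance from the boundary of $D\cap\{y>\delta_0\}$. The quotient is invariant under the maps $\tau_\xi$ and continuous on $\K$. Passing to a limit, we find a pair in $\K$, still called $(v,g)$, and a point $x_0=(0,y_0)$ near which
\[
z\ge0\quad\text{and}\quad P:=\eta\Theta-\Gamma(z+\eps v)\le0,\qquad\text{with }P(x_0)=0 .
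\]
In particular $q(x_0)>0$ and $z(x_0)\le C\eta/\Gamma$. For $\Gamma$ large, (L) therefore applies, and \eqref{lip} holds with uniform constants. Below, $c$ and $C$ do not depend on $\eps$, $K$ or $\Gamma$.

Fix the value of $s$ that attains the infimum in $B(v(x_0))$, and redefine $B$ with this $s$ frozen. This can only decrease $\Theta$, and it does not change $\Theta(x_0)$. Now $|B'|\le1$ and $|B''|\le1/B$. If $B(v(x_0))=0$, then $\Xi=2q$ near $x_0$. In either case $P\in W^{2,n}$ near $x_0$ for every $n<\infty$. By \eqref{lip}, $B(v)\le|g(v)|^{1/(p-1)}\le CB(v)$ at $x_0$.

We shall show that $\Lo P>0$ a.e.\ near $x_0$, which contradicts the maximum principle. All terms in $\Lo P$ are continuous except for those containing $b$, and $|b|$ has the continuous majorant in \eqref{zero} below. So it is enough to make the estimates at $x_0$.

\emph{Step 2: a lower bound for $\Lo\Theta$.} Let $F=g(v)/q^{p-1}$ and $H=|D^2v|/q$. The equation reads $\dv\nu+(p-1)\nu\cdot\nabla q/q=-F$. Hence
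\[
H\le C(|\nabla\nu|+|F|),\qquad |F|\le C\Big(|\nabla\nu|+\frac{|\nabla q|}q\Big)\le CH,\qquad r^{1-p}\le|F|\le Cr^{1-p}.
\]
Since $\Lo v=-(p-1)Fq$ and $q\le C$, \eqref{lip} gives
\begin{equation}\label{zero}
|b|+|\Lo v|\le C(1+|F|^\theta).
\end{equation}
Regard $\Xi$ as a function of $q$ and $t=v$. Then
\[
\Lo\Xi=\Xi_q\Lo q+\Xi_{qq}\,a\nabla q\cdot\nabla q+2\Xi_{qt}\,a\nabla q\cdot\nabla v+(p-1)q^2\Xi_{tt}+\Xi_t\Lo v .
\]
We have $0\le\Xi_q\le C$. The quantity $|\Xi_t|+q|\Xi_{qt}|+q|\Xi_{tt}|$ vanishes for $r\ge2$ and is at most $Cr^p$ for $r\le2$, where also $r^p|F|\le C$. So the last three terms are bounded by $Cq(1+|\nabla\nu|)$.

If $r\le1$, then $q\Xi_{qq}=p(p-1)r^{p-1}$, and the second term is at least
\[
q\,r^{p-1}\big(cF^2-C|\nabla\nu|^2\big)\ge q\big(c|F|-C|\nabla\nu|^2\big).
\]
If $r\ge1$, then $|F|\le C$ and the second term is bounded by $Cq(1+|\nabla\nu|^2)$. In both cases
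\[
\Lo\Xi\ge q\big(c|F|-C|\nabla\nu|^2-C-C|b|\big).
\]
Fix $\kappa$ so small that \eqref{boch} absorbs the term in $|\nabla\nu|^2$. Using \eqref{zero} and $\theta<1$, we get
\begin{equation}\label{gain}
\Lo\Theta\ge q\,(cH-C).
\end{equation}

\emph{Step 3: conclusion.} We have
\[
\Lo(\eta\Theta)=\eta\Lo\Theta+\eta''a_{NN}\Theta+\eta'\big(2(a\nabla\Theta)_N+\Theta\,\Lo y\big).
\]
The key point is that the last bracket is small, because $\eta$ depends only on $y$. Indeed $\partial_yq=\nu\cdot\nabla z$ and $\nu_N=z/q$, while
\begin{gather*}
(a\nabla q)_N=\partial_yq+(p-2)\nu_N\,\nu\cdot\nabla q,\qquad(a\nabla v)_N=(p-1)z,\\
\Lo y=(p-2)\Big[\frac{\partial_yq}q+\nu\cdot\nabla\nu_N+\nu_N\Big(\dv\nu+(p-2)\frac{\nu\cdot\nabla q}q\Big)\Big].
\end{gather*}
So the bracket is bounded by $C(|\nabla z|+z(1+H))$. From $P(x_0)=0$ and $\nabla P(x_0)=0$ we obtain
\[
z+\eps v\le\frac{2\eta q}\Gamma,\qquad|\nabla z|\le\frac{Cq}\Gamma\big(|\eta'|+\eta(1+H)\big).
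\]
By \eqref{boch} and \eqref{zero}, we also have $\Gamma|\Lo(z+\eps v)|\le C\eta q(1+|F|^\theta)$. Combining these bounds with \eqref{gain} and $\eta''=K^2(1+\eta)$ gives
\[
\Lo P\ge q\Big[c\,\eta H-C\eta+cK^2(1+\eta)-\frac{C_K}\Gamma(1+\eta H)\Big].
\]
Choose $K$ large. The right-hand side is then positive as soon as $\Gamma$ exceeds a constant independent of $\eps$. This is the required contradiction.
\end{proof}

\subsection{The moving plane}
Define
\[
\bl:=\sup\{\lambda>0:\ u\le u_\mu\text{ in }\Sigma_\mu\text{ for all }\mu\le\lambda\}.
\]
By \eqref{bounds}, $\bl\ge\delta_0/2$. Our aim is to prove that $\bl=+\infty$.

\begin{lem}\label{contact}
Assume $\bl<\infty$ and let $(v,g)\in\K$. Then $\partial_yv>0$ in $\Sigma_{\bl}$, and $v<v_\mu$ in $\Sigma_\mu$ for $\mu\le\bl$. On $T_{\bl}$ we have $\partial_yv>0$ wherever $\nabla v\ne0$.

Consequently, let $(v_n,g_n)\to(v,g)$ in $\K$, and suppose that one of the following holds:
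\begin{itemize}
\item[(i)] $y_n<\tilde y_n$, $\ \limsup(y_n+\tilde y_n)\le2\bl$ and $v_n(0,y_n)\ge v_n(0,\tilde y_n)$;
\item[(ii)] $\limsup y_n\le\bl$ and $\limsup\partial_yv_n(0,y_n)\le0$.
\end{itemize}
Then $y_n\to\bl$ and $\nabla v(0,\bl)=0$.
\end{lem}

\begin{proof}
By continuity, $v\le v_\mu$ in $\Sigma_\mu$ for $\mu\le\bl$. Hence $\partial_yv\ge0$ in $\Sigma_{\bl}$, and Proposition \ref{nocrit} with $D=\Sigma_{\bl}$ makes this inequality strict. Thus $v_\mu-v\ge0$ solves a linear, locally uniformly elliptic equation in $\Sigma_\mu$. It is positive on $T_0$, and so it is positive in $\Sigma_\mu$.

At a point of $T_{\bl}$ with $\nabla v\neq0$ and $\partial_yv=0$, the gradients of $v$ and $v_{\bl}$ agree. The linear equation then has $C^1$ leading coefficients nearby, and Hopf's lemma gives a contradiction.

In case (i), these facts force $y_n$ and $\tilde y_n$ to have the same limit along any convergent subsequence. In both cases, then, $\partial_yv(0,y)\le0$ at any limit point $y\le\bl$ of $y_n$. The conclusion follows.
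\end{proof}

\begin{prop}\label{singular}
If $1<p\le2$, then $\bl=+\infty$.
\end{prop}

\begin{proof}
Suppose $\bl<\infty$ and let $0<\delta<\bl/2$. By Lemma \ref{contact}, for all $\lambda\in(\bl,\bl+\delta)$ close enough to $\bl$ we have $u\le u_\lambda$ for $y\le\bl-\delta$. In the strip $\bl-\delta<y<\lambda$, consider
\[
U=\log u,\qquad V=\log u_\lambda,\qquad W=(U-V)^+ .
\]
By \eqref{bounds}, $\nabla U$, $\nabla V$ and $W$ are bounded independently of $\delta$. Also $W=0$ on the boundary of the strip. We have
\[
-\Delta_pU=(p-1)|\nabla U|^p+u^{1-p}f(u),
\]
and likewise for $V$. A vertical line that meets $\{W>0\}$ contains a point where $\partial_yu<0$ and $y<2\lambda$. So (L) shows that, on $\{W>0\}$, the two right-hand sides differ by at most $C(|\nabla W|+W)$.

Let $\gamma=(p-1)/2$. For bounded vectors,
\[
(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^2,\qquad|A(\xi)-A(\xi')|\le C|\xi-\xi'|^\gamma .
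\]
Test the difference of the equations with $W^N\varphi$, where $\varphi=e^{-|x'|/R}$ and $R\ge1$. This gives
\[
\int W^{N-1}|\nabla W|^2\varphi\le C\int\big(R^{-1}|\nabla W|^\gamma W^N+|\nabla W|W^N+W^{N+1}\big)\varphi .
\]
By Young's inequality,
\[
R^{-1}|\nabla W|^\gamma W^N\le\eps W^{N-1}|\nabla W|^2+C_\eps\big(W^{N+1}+R^{-(N+1)/(1-\gamma)}\big).
\]
Poincar\'e's inequality in the variable $y$ now yields
\[
\int W^{N+1}\varphi\le C\delta^2\int W^{N-1}|\nabla W|^2\varphi\le C\delta^2\int W^{N+1}\varphi+CR^{-2}.
\]
Fixing $\delta$ small and letting $R\to\infty$, we get $W=0$. This contradicts the definition of $\bl$.
\end{proof}

\subsection{The case $p>2$}
In this subsection $p>2$, and we assume $\bl<\infty$ in order to reach a contradiction. We first exclude critical points on $T_{\bl}$ at which the right-hand side does not vanish.

\begin{prop}\label{tilt}
If $(v,g)\in\K$, $x_0\in T_{\bl}$ and $g(v(x_0))\ne0$, then $\partial_yv(x_0)>0$.
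\end{prop}

\begin{proof}
All balls are centered at $x_0$. Choose $R$ so that $|g(v)|\ge c$ in $B_{4R}\Subset\R^N_+$.

\emph{Step 1: two estimates.} First, we claim that
\begin{equation}\label{meas}
|\{q<\kappa\}\cap B_{2R}|\le C\kappa^{p-1}.
\end{equation}
Let $X=A(\nabla v)$, let $\varphi$ be a cut-off function, and let $\mathsf T_\kappa$ denote truncation at $\pm\kappa$. Test the equation $-\dv\partial_iX=\partial_i(g(v))$ with $\varphi^2(\mathsf T_\kappa-\mathsf T_\eps)(\partial_iv)$, sum over $i$, and let $\eps\to0$. By Theorem \ref{known}(d),
\[
\int_{\{0<q<\kappa\}\cap B_{2R}}q^{p-2}|D^2v|^2\le C\kappa .
\]
By the equation, the integrand is at least $c\kappa^{2-p}$. The set $\{q=0\}\cap B_{2R}$ is null, since $\dv X=0$ a.e.\ on it. This proves \eqref{meas}.

Second, there is $\gamma>0$ such that
\begin{equation}\label{sob}
\int\zeta^2\le C|S|^\gamma E,\qquad E:=\int q^{p-2}|\nabla\zeta|^2,
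\end{equation}
for all Lipschitz $\zeta$ supported in $B_R$ such that $S=\{\zeta\ne0\}$ has small measure. Indeed, since $q\in C^\beta$, for $\kappa<1$ there is a function $\vartheta_\kappa$ equal to $1$ on $\{q\le\kappa\}$ and to $0$ on $\{q\ge2\kappa\}$, with $0\le\vartheta_\kappa\le1$ and $|\nabla\vartheta_\kappa|\le C\kappa^{-1/\beta}$. Testing the equation with $(\zeta\vartheta_\kappa)^2$ gives
\[
\int(\zeta\vartheta_\kappa)^2\le C\int q^{2p-2}|\nabla(\zeta\vartheta_\kappa)|^2\le C\kappa^pE+C\kappa^{-2/\beta}\int_{\{q>\kappa\}}\zeta^2 .
\]
The Faber--Krahn inequality for $\zeta(1-\vartheta_{\kappa/2})$ gives
\[
\int_{\{q>\kappa\}}\zeta^2\le C|S|^{2/N}\Big(\kappa^{2-p}E+\kappa^{-2/\beta}\int\zeta^2\Big).
\]
The choice $\kappa^{p+4/\beta}=|S|^{1/N}$ yields \eqref{sob}.

\emph{Step 2: tilted planes.} Let $\mathcal P(\alpha)$ be the family of hyperplanes
\[
\Pi=\{y=\bl+d+e\cdot(x'-x_0')\},\qquad|d|+|e|\le\alpha .
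\]
Let $x^\Pi$ be the reflection of $x$ in $\Pi$. Set $w_\Pi(x)=(v(x)-v(x^\Pi))^+$ below $\Pi$ and $w_\Pi=0$ above it, and let $S_\Pi=\{w_\Pi>0\}$. By Lemma \ref{contact}, we have $w_\Pi\le C\alpha$ in $B_R$, and $|S_\Pi\cap B_R|\to0$ as $\alpha\to0$, uniformly on $\mathcal P(\alpha)$.

The difference $v(x)-v(x^\Pi)$ solves a linear equation with bounded coefficients, whose ellipticity weight is comparable to $(q(x)+q(x^\Pi))^{p-2}$. Let $R/2\le r<r'\le R$ and $\omega=\sup_{B_{r'}}w_\Pi$. Caccioppoli's inequality and \eqref{sob} give, for $h>k\ge0$,
\[
(h-k)^2\,|\{w_\Pi>h\}\cap B_r|\le\frac{C\omega^2}{(r'-r)^2}\,|\{w_\Pi>k\}\cap B_{r'}|^{1+\gamma}.
\]
The same inequality holds for intermediate radii, so De Giorgi's iteration yields
\begin{equation}\label{DG}
\sup_{B_r}w_\Pi\le\frac C{r'-r}\,|S_\Pi\cap B_{r'}|^{\gamma/2}\sup_{B_{r'}}w_\Pi .
\end{equation}

\emph{Step 3: iteration on the family of planes.} Put $\alpha_n=\alpha(1+2^{-n})/2$, $r_n=R(1+2^{-n})/2$ and
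\[
\eps_n=\alpha^{-1}\sup\{w_\Pi(x):\Pi\in\mathcal P(\alpha_n),\ x\in B_{r_n}\}.
\]
The sequence $\eps_n$ is nonincreasing, and \eqref{DG} shows that $\eps_1\to0$ as $\alpha\to0$.

Let $n\ge1$ with $\eps_n>0$, let $\Pi\in\mathcal P(\alpha_{n+1})$, and let $x\in S_\Pi\cap B_{r_n}$ be at distance at least $\eps_n^{1/2}$ from $\Pi$. Put $h=c\,2^{-n}\alpha\,\eps_n^{1/2}$ with $c$ small. If $|\tilde x-x^\Pi|\le h$, the hyperplane bisecting $x$ and $\tilde x$ belongs to $\mathcal P(\alpha_n)$. Therefore
\[
v(\tilde x)\ge v(x)-\alpha\eps_n>v(x^\Pi)-\alpha\eps_n .
\]
It follows that $q(x^\Pi)\le\alpha\eps_n/h+Ch^\beta\le C2^n\eps_n^{\beta/2}$. By \eqref{meas},
\[
|S_\Pi\cap B_{r_n}|\le C\eps_n^{1/2}+C\big(2^n\eps_n^{\beta/2}\big)^{p-1}.
\]
Inserting this in \eqref{DG} gives $\eps_{n+1}\le C^n\eps_n^{1+\gamma'}$, with $C$ and $\gamma'>0$ independent of $\alpha$. For small $\alpha$ we conclude that $\eps_n\to0$.

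Thus $w_\Pi=0$ in $B_{R/2}$ for all $\Pi\in\mathcal P(\alpha/2)$. Near $x_0$, the function $v$ is therefore nondecreasing in all directions close to $e_N$, so $\partial_yv\ge c|\nabla v|$ there. Lemma \ref{cone} concludes the proof.
\end{proof}

Next we rule out local symmetry regions for planes close to $T_{\bl}$.

\begin{lem}\label{nosym}
There is $\delta_1>0$ such that, if $(v,g)\in\K$ and $\bl\le\mu\le\bl+\delta_1$, then $v$ and $v_\mu$ cannot coincide in a neighborhood of a point of $\Sigma_{2\mu}\cap\{q>0\}$.
\end{lem}

\begin{proof}
Suppose they do, and let $G$ be the component of $\Sigma_{2\mu}\cap\{q>0\}$ containing that point. Near a point where $\nabla v=\nabla v_\mu\neq0$, the difference $v-v_\mu$ solves a linear elliptic equation with Lipschitz leading coefficients and bounded lower order terms. By unique continuation \cite{AKS}, $v=v_\mu$ in $G$.

Now $q>0$ in the connected set $\Sigma_{\bl}$, and $v\ne v_\mu$ on $T_0$. So $G$ does not meet $\Sigma_{\bl}$, and for the same reason neither does its reflection in $T_\mu$. Thus $G\subset\{\bl\le y\le\bl+2\delta_1\}$ and $q=0$ on $\partial G$. Every vertical line meeting $G$ contains a critical point in this strip. By (L), we have $|(g^\sharp)'(v)|\le C$ a.e.\ in $G$, with a uniform constant.

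Let $\varphi=e^{-K|x'|}$, with $K$ so large that $v^p\varphi^2$ is integrable on the strip. By \eqref{bounds}, $K$ can be chosen independently of $v$. This integrability justifies the following tests, by truncation of $\varphi$. Testing the inequality in \eqref{boch} with $q^{p-2}(q-\eps)^+\varphi^2$ in $G$, and letting $\eps\to0$, we get
\[
\int_Gq^{p-2}|\nabla q|^2\varphi^2\le C\int_G\big(q^p+|g^\sharp(v)|^{p-2}q^2\big)\varphi^2\le C\int_G\big(q^p+|g^\sharp(v)|^p\big)\varphi^2 .
\]
The field $A(\nabla v)$ is continuous, belongs to $W^{1,2}_{loc}$ and vanishes on $\partial G$. So we may test the equation in $G$ with $g^\sharp(v)\varphi^2$, and no boundary term appears. By Young's inequality this gives $\int_G|g^\sharp(v)|^p\varphi^2\le C\int_Gq^p\varphi^2$. Finally, Poincar\'e's inequality for $q^{p/2}$ on vertical segments yields
\[
\int_Gq^p\varphi^2\le C\delta_1^2\int_Gq^{p-2}|\nabla q|^2\varphi^2\le C\delta_1^2\int_Gq^p\varphi^2 .
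\]
This is impossible for small $\delta_1$.
\end{proof}

\begin{prop}\label{degenerate}
If $p>2$, then $\bl=+\infty$.
\end{prop}

\begin{proof}
Suppose $\bl<\infty$. By the definition of $\bl$ and Lemma \ref{contact}(i), there is $(v,g)\in\K$ with $\nabla v(0,\bl)=0$. We fix this pair and put $t_*=v(0,\bl)$.

\emph{Step 1: reduction to a bounded range of levels.} Call $t>0$ \emph{free} if there is no sequence $x_n\in T_{\bl}$ with $v(x_n)\to t$ and $\nabla v(x_n)\to0$. By compactness and Proposition \ref{tilt}, $t$ is free whenever $g(t)\ne0$.

Suppose that no level above $t_*$ is free. Then $g=0$ on $(t_*,\infty)$, and there are $x_n\in T_{\bl}$ with $v(x_n)\to\infty$ and $|\nabla v(x_n)|/v(x_n)\to0$. A limit of $\tau_{x_n'}(v,g)$ is then a positive $p$-harmonic function with a critical point, contrary to Theorem \ref{known}(e). The same argument, with $v(x_n)\to0$, applies below $t_*$. So there are free levels $t_1<t_*<t_2$. Let $J=(t_1,t_2)$.

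By Lemma \ref{contact} and compactness, there are $\sigma,c_0>0$ and $\lambda\in(\bl,\bl+\delta_1)$ such that, for $i=1,2$,
\begin{gather}
v(x',y)=v(x',\tilde y)=t,\quad y<\tilde y\le2\lambda-y\quad\Longrightarrow\quad y>\bl/2\ \text{ and }\ |t-t_i|>\sigma,\label{F1}\\
\partial_yv\ge c_0v\quad\text{in }\Sigma_\lambda\cap\{|v-t_i|<\sigma\}.\label{F2}
\end{gather}

A \emph{slice} of $v$ at $(x',t)$ is a bounded component $I=(y_1,y_2)$ of $\{y:v(x',y)>t\}$. Its midpoint is denoted by $m$. The slice is \emph{regular} if $\partial_yv\ne0$ at both endpoints. In that case $y_1$, $y_2$ and $m$ extend to $C^1$ functions of $(x',t)$ nearby, and they depend continuously on $v\in C^1$. By Sard's lemma on the line, for each $x'$ all slices are regular for a.e.\ $t$. Hence every slice is a limit of regular slices at slightly higher levels.

For $k\le\lambda$, let $E_k$ be the set of those $x'$ that carry a slice with $t\in J$ and $m<k$. This set is open. For open $\Omega\subset\R^{N-1}$ define
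\[
\D_k(v,\Omega)=\int_\Omega\int_J\ \sum_{I\text{ regular},\ m<k}\frac{|\nabla m|^2}{(1+|\nabla y_1|+|\nabla y_2|)^{N+p}}\,dt\,dx',
\]
where the gradients are taken in $(x',t)$. This functional is lower semicontinuous under $C^1_{loc}$ convergence of $v$.

\emph{Step 2: an energy inequality.} We claim that, for $k\le\lambda$ and $R\ge1$,
\begin{equation}\label{energy}
\D_k(v,B'_{2R})\le\frac CR\,|E_k\cap B'_{4R}| .
\end{equation}
For a slice at level $t$, put $\omega(I)=(k-m)^+$ if $t\in J$, and $\omega(I)=0$ otherwise. Put $\omega=0$ for unbounded components. A point $x$ with $\partial_yv(x)\ne0$ is an endpoint of exactly one component $I$ at the level $v(x)$, and we set $\zeta(x)=\omega(I)\,\partial_yv(x)$. Elsewhere we set $\zeta=0$.

By \eqref{F1} and \eqref{bounds}, $\zeta$ is a bounded Borel function that vanishes outside $E_k\times(\bl/2,2\lambda)$, and $\nabla v$ is uniformly bounded near this set. The two endpoints of a slice contribute with opposite signs, so the area formula gives $\int\zeta\,g(v)\,dy=0$ for each $x'$.

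Let $j(s)=|s|^{p-2}s$ and
\[
L_\eps v(x)=\eps^{-N-p}\int_{|\tilde x-x|<\eps}j\big(v(x)-v(\tilde x)\big)\,d\tilde x .
\]
By Taylor's formula, $L_\eps v\to c\,g(v)$ pointwise on $\{q>0\}$. Next, subtract $j(\nabla v(x)\cdot(x-\tilde x))$, whose integral is zero, and apply Jensen's inequality to the convex function $d\mapsto d\,(q(x)+d)^{p-2}$. This gives
\[
|L_\eps v(x)|\le C\eps^{-N-1}\int_{|h|<\eps}\int_0^1\big|A(\nabla v(x+sh))-A(\nabla v(x))\big|\,ds\,dh .
\]
By Theorem \ref{known}(d), $L_\eps v$ is bounded in $L^2_{loc}$. Take $\varphi(x')\ge0$ supported in $B'_{3R}$, equal to $1$ on $B'_{2R}$, with $|\nabla\varphi|\le C/R$. Then $\int\varphi\,\zeta\,L_\eps v\to0$. Setting $\bar\varphi=(\varphi(x')+\varphi(\tilde x'))/2$, we deduce that
\begin{equation}\label{Ieps}
\mathcal I_\eps:=\eps^{-N-p}\iint_{|x-\tilde x|<\eps}\bar\varphi\,\zeta(x)\,j\big(v(x)-v(\tilde x)\big)\,dx\,d\tilde x\le\frac CR|E_k\cap B'_{4R}|+o(1).
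\end{equation}

We now compute $\mathcal I_\eps$. For fixed $x',\tilde x'$ let $\rho=(\eps^2-|x'-\tilde x'|^2)^{1/2}$. For intervals $I=(y_1,y_2)$ and $\tilde I$, set
\[
\Phi(I,\tilde I)=|\tilde I\cap(y_2-\rho,y_2+\rho)|-|\tilde I\cap(y_1-\rho,y_1+\rho)| .
\]
This is the derivative, under upward translation of $I$, of the area of the set $\{(y,\tilde y)\in I\times\tilde I:|y-\tilde y|<\rho\}$. That area is a nonincreasing function of $|m-\tilde m|$. Hence
\[
\Phi(\tilde I,I)=-\Phi(I,\tilde I),\qquad(\tilde m-m)\,\Phi(I,\tilde I)\ge0 .
\]
Use the area formula in $y$ and the identity $j(t-v(\tilde x))=j(t)-\int_0^{v(\tilde x)}j'(t-s)\,ds$. Then symmetrize in $(x',t,I)$ and $(\tilde x',s,\tilde I)$. We obtain
\[
\mathcal I_\eps=\frac{\eps^{-N-p}}2\iint_{|x'-\tilde x'|<\eps}\bar\varphi\iint j'(t-s)\sum_{I,\tilde I}\big(\omega(I)-\omega(\tilde I)\big)\Phi(I,\tilde I)\,dt\,ds\,dx'\,d\tilde x'.
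\]
Here $I$ and $\tilde I$ run through the components of $\{v(x',\cdot)>t\}$ and $\{v(\tilde x',\cdot)>s\}$ in $(0,3\lambda)$, and those reaching $3\lambda$ have $\omega=0$. The integrals converge absolutely, because $\sum_{\tilde I}|\Phi(I,\tilde I)|\le4\rho$ and $v$ has bounded variation on vertical segments.

For small $\eps$, every term in the sum is nonnegative. To see this we may assume $\omega(I)\ne0$. If $s>t+C\eps$, then $\tilde I$ misses the $\rho$-neighborhoods of the endpoints of $I$. If $s<t-C\eps$, a single component at level $s$ contains the $\rho$-neighborhood of $I$. In both cases $\Phi=0$. In the remaining case $s\in J$ by \eqref{F1}. Then $\omega(I)-\omega(\tilde I)=(k-m)^+-(k-\tilde m)^+$, whose product with $\Phi$ is nonnegative.

Fix a regular slice $I$ with $x'\in B'_{2R}$, $t\in J$ and $m<k$, and let $\varrho=\frac12(1+|\nabla y_1|+|\nabla y_2|)^{-1}$. Keep only the points with $|(\tilde x'-x',s-t)|<\varrho\eps$, and only the slice $\tilde I$ that continues $I$. For small $\eps$ we have $|\tilde y_i-y_i|<\rho$, so $\Phi=2(\tilde m-m)$ and $\omega(I)-\omega(\tilde I)=\tilde m-m$. The contribution of these terms tends to a multiple of
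\[
\int_{|h|<\varrho}|h_N|^{p-2}(\nabla m\cdot h)^2\,dh\ \ge\ c\,\varrho^{N+p}|\nabla m|^2 .
\]
By Fatou's lemma, $\liminf\mathcal I_\eps\ge c\,\D_k(v,B'_{2R})$. Together with \eqref{Ieps}, this proves \eqref{energy}.

\emph{Step 3: a lower bound.} We claim that for $k<k'\le\lambda$ there are $R_0,c>0$ such that
\begin{equation}\label{lower}
\D_{k'}(v,B'_{R_0}(x'))\ge c\qquad\text{for all }x'\in E_k .
\end{equation}
Otherwise there are $x_n'\in E_k$ with $\D_{k'}(v,B'_n(x'_n))\to0$. By \eqref{bounds}, the numbers $v(x_n',1)$ stay in a compact subset of $(0,\infty)$. So a subsequence of $v(x'+x_n',y)$ converges to a function $w$ that belongs to $\K$ after normalization. It satisfies \eqref{F2} and $\D_{k'}(w,\R^{N-1})=0$.

Suppose $w$ has a regular slice with $t\in J$ and $m<k'$. Then $m$ is constant nearby, so $w=w_m$ near the lower endpoint. Since $m\ge\bl$ by Lemma \ref{contact}, this contradicts Lemma \ref{nosym}. Hence $w$ has no slice at all with $t\in J$ and $m<k'$.

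A point where $\partial_yw<0$ is the upper endpoint of a slice. Therefore $\partial_yw\ge0$ in $\Sigma_{k'}\cap\{w\in J\}$. By \eqref{F2} and Proposition \ref{nocrit}, $\partial_yw>0$ in this set.

On the other hand, the slices of $v$ over $x_n'$ give, in the limit, numbers $y_1\le y_2$ with $y_1+y_2\le2k$ and $w(0,y_1)=w(0,y_2)=t$. By \eqref{F1}, $t\in J$, so $\partial_yw(0,y_1)>0$. Rolle's theorem then excludes $y_1=y_2$. Thus $y_1$ is the lower endpoint of a slice of $w$ contained in $(y_1,y_2)$, whose midpoint is at most $k$. This contradiction proves \eqref{lower}.

\emph{Step 4: conclusion.} Integrating \eqref{lower} over $E_k\cap B'_R$ and using \eqref{energy}, we get
\[
|E_k\cap B'_R|\le\frac{C_{k,k'}}R\,|E_{k'}\cap B'_{4R}|\qquad\text{for large }R .
\]
Apply this along $\bl<k_0<k_1<\dots<k_N=\lambda$. It gives $|E_{k_0}\cap B'_R|\le CR^{-N}R^{N-1}\to0$, so the open set $E_{k_0}$ is empty. Therefore $\partial_yv\ge0$ in $\Sigma_{k_0}\cap\{v\in J\}$. By \eqref{F2} and Proposition \ref{nocrit}, $\partial_yv>0$ in this set. But the set contains the critical point $(0,\bl)$, a contradiction.
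\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that (L) holds. By Propositions \ref{singular} and \ref{degenerate}, $\bl=+\infty$, so $\partial_yv\ge0$ for every $(v,g)\in\K$. Proposition \ref{nocrit} and \eqref{bounds} give $\partial_yv>0$ in $\overline{\R^N_+}$. By compactness, $\partial_yv(0,y)\ge c_\lambda>0$ for $0\le y\le\lambda$, uniformly on $\K$. This means that $\partial_yu\ge c_\lambda u(x',1)$ in $\Sigma_\lambda$. With \eqref{bounds}, both assertions follow.

It remains to check (L). If $u$ is bounded on strips, or if $f^\sharp$ is globally Lipschitz, the functions $g^\sharp$ with $(v,g)\in\K$ are locally equi-Lipschitz. So (L) holds, and the theorem is proved in these two cases.

Finally, assume $(h_\infty)$ and suppose that (L) fails for some $\Lambda$ and $T$. Then there are $(v_n,g_n)\in\K$ with $\min_{[0,\Lambda]}\partial_yv_n(0,\cdot)\le1/n$, such that the Lipschitz constant of $g_n^\sharp$ on $[0,T]$ tends to infinity. By the proof of Lemma \ref{compact}, this forces $g_n=f_{M_n}$ with $M_n\to\infty$. A limit $(v,g)$ of this sequence solves \eqref{P} with $g^\sharp$ globally Lipschitz and $g(0)\ge0$, and $\partial_yv\le0$ at some point. This contradicts the case already proved. Hence (L) holds, and the proof is complete.
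\end{proof}

\end{document}
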